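\documentclass{amsart}
\usepackage{amsmath,amssymb}

\begin{document}

\title[Thermal State and Operational Entanglement]{Thermal State in Bounded Region of Space-Time\\ and Operational Entanglement of the Vacuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the vacuum of the free massless scalar field in two dimensions, shared between a diamond region and the causal complement of a larger one. The vacuum is known to admit a formal thermofield double expression at the diamond temperature, whose entropy depends on a cutoff. We show, with no cutoff, that the shared state is exactly a Gaussian mixture of local displacements of a normalizable thermofield double, with equally spaced frequencies fixed by elliptic integrals. For all sizes of the two diamonds, the entropy of this thermofield double gives the entanglement cost and the entanglement of formation to within $1/16$ of a Bell pair, and the distillable entanglement to within an absolute constant. As the gap $\varepsilon$ closes, all three grow as $\frac13\log(L/\varepsilon)-\log\log(L/\varepsilon)+O(1)$.
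\end{abstract}

\maketitle

\section{Background and Motivation}

An observer who lives for a finite time has access only to a diamond-shaped region, where the vacuum is a mixed state. The mixing is usually ascribed to entanglement with the outside and measured by the von Neumann entropy. The local algebra is of type III, however, and this entropy is finite only after a cutoff has been imposed. It is then not evident which part of the answer counts anything.

The question can be asked without a cutoff. Let Alice have the diamond $|t|+|x|<L_1$, and let Bob have the causal complement of the diamond $|t|+|x|<L_2$, where $L_2>L_1$. Allow them local operations and classical communication (LOCC). The \emph{entanglement cost} $E_C$ is the least rate at which they must spend Bell pairs to prepare many copies of their shared state. The \emph{distillable entanglement} $E_D$ is the greatest rate at which they can extract Bell pairs from it. The \emph{entanglement of formation} $E_F$ is the infimum of the mean entanglement entropy over decompositions into pure states. One has $E_D\le E_C\le E_F$. For the field, we define each as its supremum over restrictions of the vacuum to finitely many modes on each side. A Bell pair counts as $\log2$.

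Hislop and Longo \cite{HL} determined the modular flow of a diamond for the massless field, and Martinetti and Rovelli \cite{MR} read a temperature from it. In two dimensions, Ida, Okamoto and Saito \cite{IOS} wrote the vacuum formally as a thermofield double of the modes inside and outside a diamond of size $L$, at inverse temperature $\pi L$ (see also \cite{SR}). By confining the modular coordinate to $|X|<\ell$, they obtained the frequencies $n\pi/\ell$ and the entropy $2\ell/3L$ at leading order. This agrees with the logarithmic law of \cite{HLW} and saturates the Bekenstein bound \cite{Be}. The confinement changes the state, so this entropy is not by itself a statement about the vacuum.

For separated regions, Verch and Werner \cite{VW} proved that the vacuum is distillable, and Hollands and Sanders \cite{HS} gave general bounds on entanglement measures. For the present field, the mutual information was computed in \cite{ACHP}. The logarithmic negativity was computed by Arias, Huerta, Rotaru and Tonni \cite{AHRT} and by Pye, Hingane and Jonsson \cite{PHJ}, who also found the modes that carry it. Neither quantity determines $E_C$ or $E_D$. Gao and Klco \cite{GK} bounded the Gaussian entanglement of formation numerically on a lattice. Gao and Adesso \cite{GA} recently proved that $E_C=E_F$ for Gaussian states of finitely many modes, and reduced both to an optimization over covariance matrices. To our knowledge, the values of these measures for the continuum vacuum have remained undetermined.

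To state our results, put
\[
L=\sqrt{L_1L_2},\qquad \tanh\frac{\ell}{L}=\sqrt{\frac{L_1}{L_2}},\qquad \xi=\frac{4\ell}{L}.
\]
In the modular coordinates of the diamond of size $L$, the base of Alice's region is precisely $|X|<\ell$, and Bob's region is its mirror image. Let $K$ be the complete elliptic integral of the first kind, as a function of the modulus, and define
\begin{equation}\label{W}
W=\frac{\pi}{2}\,\frac{K(\sqrt{1-e^{-2\xi}})}{K(e^{-\xi})},\qquad
\ell_*=\frac{LW}{4},\qquad \omega_n=\frac{n\pi}{\ell_*},
\end{equation}
\[
S_*=2\sum_{n=1}^\infty s(\pi L\omega_n),\qquad s(x)=\frac{x}{e^x-1}-\log(1-e^{-x}).
\]
We prove the following for all $0<L_1<L_2$.

\begin{enumerate}
\item[(i)] The shared state is exactly a Gaussian mixture of local displacements of a thermofield double with frequencies $\omega_n$, inverse temperature $\pi L$ and entanglement entropy $S_*$.
\item[(ii)] No other preparation, Gaussian or not, on any number of copies, is appreciably cheaper:
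\begin{equation}\label{main}
S_*-0.043<E_C=E_F\le S_*.
\end{equation}
Here $0.043<\frac1{16}\log2$. As $\xi\to\infty$, the allowance can be reduced to $\zeta(3)/60+o(1)$, where $\zeta(3)/60\approx0.020$.
\item[(iii)] There is an absolute constant $C$ such that $E_D\ge S_*-C$.
\end{enumerate}
As $\varepsilon=L_2-L_1$ tends to zero at fixed $L$,
\begin{equation}\label{asym}
S_*=\frac13\log\frac{8L}{\varepsilon}-\log\Bigl(\frac1\pi\log\frac{8L}{\varepsilon}\Bigr)-1+o(1).
\end{equation}
The entanglement therefore diverges, while the amount lost by preparing the vacuum and distilling it again stays bounded.

We set $c=\hbar=1$. The observables are generated by the derivatives of the field $\phi$. They form two independent copies of the chiral current, one for each null coordinate $u=t\pm x$. We treat one copy and double the entropies. The letter $C$ denotes constants independent of $L_1$, $L_2$ and the number of modes.

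\section{Entangled Thermal State in Separated Regions}

\subsection{Vacuum correlations}

Put $J=\sqrt2\,\partial_u\phi$ and $J(f)=\int Jf\,du$, with $f$ real and treated as a scalar under changes of coordinate. Then
\[
[J(f),J(g)]=i\int f\,dg,\qquad \langle e^{iJ(f)}\rangle=e^{-D(f)/4},
\]
where $D(f)$ is the Dirichlet integral of the harmonic extension of $f$ to the upper half-plane. Both formulas are M\"obius invariant. We complete the spaces of test functions in the norm $D^{1/2}$. This does not change the von Neumann algebras, and it makes the single point $u=\infty$ immaterial.

In the coordinate $w=(L+u)/(L-u)$, Alice has the interval
\[
A=(w_0,w_1)=(e^{-\xi/2},e^{\xi/2}),
\]
and Bob has $-A$. For $f$ supported in $A$, write $J_A(f)=J(f)$ and $J_B(f)=J(f(-\,\cdot))$. Thus
\begin{equation}\label{ccr}
[J_A(f),J_A(g)]=-[J_B(f),J_B(g)]=i\int f\,dg.
\end{equation}

Consider functions on the quadrant $0<\arg w<\pi/2$ that equal $f$ on the positive real axis. Let $m_{\rm e}(f)$ be their least Dirichlet integral. Let $m_{\rm o}(f)$ be the least Dirichlet integral among those that also vanish on the imaginary axis. Splitting a test function into even and odd parts, we find that the vacuum is the centered Gaussian state with
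\begin{equation}\label{cov}
\bigl\langle (J_A(f)+J_B(g))^2\bigr\rangle=\tfrac14\bigl[m_{\rm e}(f+g)+m_{\rm o}(f-g)\bigr].
\end{equation}

\subsection{Exact thermofield double}

The integral $\int dw/\sqrt{(w^2-w_0^2)(w^2-w_1^2)}$ maps the quadrant conformally onto a rectangle, whose corners are the images of $0,w_0,w_1,\infty$. The images of $(0,w_0)$ and $A$ have lengths $K(e^{-\xi})/w_1$ and $K(\sqrt{1-e^{-2\xi}})/w_1$. After a similarity, the rectangle is
\[
0<\operatorname{Re}z<W,\qquad 0<\operatorname{Im}z<\pi/2,
\]
with $W$ as in \eqref{W}. Its bottom is $A$ and its top is the imaginary axis.

The functions competing in $m_{\rm e}$ and $m_{\rm o}$ vanish on both vertical sides. They therefore remain admissible when these sides are glued together, so gluing can only lower the minima. On the resulting cylinder the minima are found by Fourier expansion. With $f=W^{-1/2}\sum_nf_ne^{ip_nz}$ and $p_n=2\pi n/W$, this gives
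\begin{equation}\label{glue}
\begin{aligned}
m_{\rm e}(f)&\ge m^W_{\rm e}(f):=\sum_{n\ne0}p_n\tanh(\pi p_n/2)\,|f_n|^2,\\
m_{\rm o}(f)&\ge m^W_{\rm o}(f):=\sum_{n\ne0}p_n\coth(\pi p_n/2)\,|f_n|^2.
\end{aligned}
\end{equation}
In the second line we have dropped the nonnegative term $(2/\pi)|f_0|^2$.

Now give Alice oscillators $a_n$ and Bob oscillators $b_n$, $n\ge1$, and set
\[
\hat J_A(f)=\sum_{n\ge1}\sqrt{p_n}\,(f_na_n+{\rm H.c.}),\qquad
\hat J_B(g)=-\sum_{n\ge1}\sqrt{p_n}\,(g_nb_n^\dagger+{\rm H.c.}).
\]
These operators satisfy \eqref{ccr}. Since $p_n=L\omega_n/2$, the thermofield double at inverse temperature $\pi L$ is the unit vector
\[
|\Theta\rangle=Z^{-1/2}\exp\Bigl(\sum_{n\ge1}e^{-\pi p_n}a_n^\dagger b_n^\dagger\Bigr)|0\rangle,\qquad
Z=\prod_{n\ge1}(1-e^{-\pi L\omega_n})^{-1}<\infty .
\]
In this state, $(a_n\mp b_n^\dagger)^\dagger(a_n\mp b_n^\dagger)$ has mean $\tanh(\pi p_n/2)$ for the upper sign and $\coth(\pi p_n/2)$ for the lower sign. The symmetrized cross correlations vanish. Hence the variance of $\hat J_A(f)+\hat J_B(g)$ is \eqref{cov} with $m^W$ in place of $m$.

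By \eqref{glue}, the difference
\[
\tfrac14\bigl[(m_{\rm e}-m_{\rm e}^W)(f+g)+(m_{\rm o}-m_{\rm o}^W)(f-g)\bigr]
\]
is a nonnegative quadratic form. It is therefore the variance of a classical centered Gaussian process $z_A(f)+z_B(g)$, linear in $(f,g)$. Writing $\mathbb E$ for the average over this process, we obtain
\begin{equation}\label{exact}
\bigl\langle e^{i(J_A(f)+J_B(g))}\bigr\rangle
=\mathbb E\,\langle\Theta|\,e^{i(\hat J_A(f)+z_A(f))}\,e^{i(\hat J_B(g)+z_B(g))}\,|\Theta\rangle
\end{equation}
for all $f$ and $g$. This proves (i).

The passage from a covariance inequality to a mixture of displacements is standard \cite{Wolf}. Annuli also arise when a boundary condition or a measurement is imposed near the entangling points \cite{OT,Ra}. Here the gluing only selects a decomposition, and the vacuum is not altered.

Equation \eqref{exact} is a preparation procedure. Alice and Bob produce copies of $\Theta$ from Bell pairs, at a rate equal to its finite entanglement entropy \cite{BBPS,YKHL}. They then displace their oscillators according to shared random numbers, and discard the modes they do not need. The first step, which is the only source of error, is the same for every choice of modes. Monotonicity and convexity bound $E_F$ in the same way. Counting both chiralities,
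\begin{equation}\label{upper}
E_C\le E_F\le S_*.
\end{equation}

The thermodynamics of $\Theta$ is explicit. Put $\tau=\pi L\omega_1=4\pi^2/W$. The modular transformation of the Dedekind function gives
\[
\log Z=\frac{W}{24}-\frac12\log\frac{W}{2\pi}-\frac{\pi^2}{6W}-\sum_{n\ge1}\log(1-e^{-nW}).
\]
The thermal energy of both chiralities is $\mathcal E_*=(2/\pi L)\,W\partial_W\log Z$, and $S_*=2(1+W\partial_W)\log Z$. For large $W$, therefore,
\begin{equation}\label{thermo}
\begin{aligned}
S_*&=\frac W6-\log\frac{W}{2\pi}-1+O(We^{-W})\\
&=2\pi L\,\mathcal E_*-\log\frac W{2\pi}+1+O(W^{-1}).
\end{aligned}
\end{equation}
Since $W=\xi+\log4+o(1)=2\log(8L/\varepsilon)+o(1)$, we obtain \eqref{asym}. The leading term is the entropy $2\ell/3L$ of \cite{IOS}. The Bekenstein bound is saturated at this order, and the next order leaves a deficit that grows without bound.

\subsection{Lower bound on the cost}

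We use two known results.

The first is Theorem 1 of \cite{GA}. For a Gaussian state $\rho$ of finitely many modes, $E_C(\rho)=E_F(\rho)$. Moreover, if the modes are grouped as $A_1\cdots A_N$ and $B_1\cdots B_N$, then
\begin{equation}\label{super}
E_F(\rho)\ge\sum_jE_F(\rho_{A_jB_j}).
\end{equation}
In particular, $E_C=E_F$ for the field.

The second is due to Giedke et al.\ \cite{Gi}. Among pure two-mode states with a given Einstein--Podolsky--Rosen variance below $1$, the two-mode squeezed vacuum is the least entangled, and its entanglement is a convex decreasing function of that variance. For any two-mode state and any $\kappa>0$, it follows that
\begin{equation}\label{epr}
\langle(a-b^\dagger)^\dagger(a-b^\dagger)\rangle=\tanh\pi\kappa
\quad\Longrightarrow\quad E_F\ge s(4\pi\kappa).
\end{equation}

We apply these results to the modes that carry the negativity. These modes and their quantization condition were found in \cite{PHJ}. We rederive them in the form we need.

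The map
\[
v=v_1+iv_2=\log\Bigl[e^{\xi}\,\frac{w^2-w_0^2}{w_1^2-w^2}\Bigr]
\]
takes the quadrant onto the strip $0<v_2<\pi$. The interval $A$ becomes the lower edge, and the imaginary axis becomes the segment $|v_1|<\xi$ of the upper edge. Let $q(v)=(\cosh v+\cosh\xi)^{-1/2}$ on $|v_2|<\pi$, with $q>0$ on the real axis. For $\kappa>0$, define a harmonic function $F$ by
\[
dF=e^{\pi\kappa+i\kappa v}q(v)\,dv+e^{-\pi\kappa+i\kappa\bar v}q(\bar v)\,d\bar v .
\]
Its Dirichlet integral is finite, because $|q|^2$ is integrable over the strip. On the upper edge,
\[
\partial_1F=2e^{i\kappa v_1}\operatorname{Re}q,\qquad \partial_2F=-2e^{i\kappa v_1}\operatorname{Im}q .
\]
There $q$ is real for $|v_1|<\xi$ and imaginary for $|v_1|>\xi$. So $F$ obeys the Neumann condition on the segment and is constant on each remaining half-line. By Mehler's integral, the two constants differ by
\[
2\int_{-\xi}^{\xi}\frac{e^{i\kappa v_1}\,dv_1}{\sqrt{\cosh\xi-\cosh v_1}}=2\sqrt2\,\pi\,P_{-1/2+i\kappa}(\cosh\xi).
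\]

Suppose that this Legendre function vanishes. We can then take both constants to be zero. The value $f$ of $F$ on the lower edge decays exponentially, together with its derivative. In this strip $m_{\rm o}$ is the Fourier multiplier $p\coth\pi p$, and $m_{\rm e}\le m_{\rm o}$, so $f$ belongs to the complexified completion of Alice's test functions. On the lower edge, $-\partial_2F=-i\tanh(\pi\kappa)\,\partial_1F$. Green's formula then gives, for the sesquilinear extension of $m_{\rm e}$ and all test functions $g$,
\begin{equation}\label{eigen}
m_{\rm e}(g,f)=\tanh(\pi\kappa)\,h(g,f),\qquad h(g,f):=-i\int\bar g\,df .
\end{equation}

Let $\kappa_1,\kappa_2,\dots$ be distinct positive zeros of the Legendre function, with modes $f^{(n)}$. The form $h$ is Hermitian, and $h(f^{(n)},f^{(n)})>0$ by \eqref{eigen}, so we normalize this value to $1$. The complex conjugate of $f^{(n)}$ solves \eqref{eigen} with the opposite eigenvalue. Modes with distinct eigenvalues are $h$-orthogonal. By \eqref{ccr}, the operators
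\[
\tilde a_n=J_A(f^{(n)}),\qquad \tilde b_n^\dagger=-J_B(f^{(n)})
\]
therefore define independent oscillators of Alice and Bob. By \eqref{cov} and \eqref{eigen},
\[
\langle(\tilde a_n-\tilde b_n^\dagger)^\dagger(\tilde a_n-\tilde b_n^\dagger)\rangle
=m_{\rm e}(f^{(n)},f^{(n)})=\tanh\pi\kappa_n .
\]
Apply \eqref{super} and \eqref{epr} to the first $N$ pairs of both chiralities, and let $N\to\infty$. This gives
\begin{equation}\label{lower}
E_C\ge2\sum_{n\ge1}s(4\pi\kappa_n).
\end{equation}

\subsection{Comparison of the two spectra}

The upper bound \eqref{upper} has the same form as \eqref{lower}, with $n\pi/W$ in place of $\kappa_n$. We now show that these two sequences are close, uniformly in $\xi$.

The function $y(r)=\sqrt{\sinh r}\,P_{-1/2+i\kappa}(\cosh r)$ solves
\begin{equation}\label{ode}
y''+(\kappa^2+V)y=0,\qquad V=\frac1{4\sinh^2r}.
\end{equation}
Let $j_\kappa$ be the solution asymptotic to $e^{i\kappa r}$ at infinity, and put $M_\kappa=|j_\kappa|$. At $\kappa=0$ this solution is proportional to $\sqrt{\sinh r}\,Q_{-1/2}(\cosh r)$, so
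\[
M_0(r)=\frac2\pi\sqrt{1-e^{-2r}}\,K(e^{-r}).
\]
Legendre's relation for elliptic integrals gives $dW/d\xi=M_0(\xi)^{-2}$. Since $W\to0$ as $\xi\to0$ and $W-\xi\to\log4$ as $\xi\to\infty$,
\begin{equation}\label{Wint}
W=\int_0^\xi\frac{dr}{M_0^2},\qquad \int_0^\infty(M_0^{-2}-1)\,dr=\log4 .
\end{equation}

We claim that, for $\kappa>0$,
\begin{equation}\label{M}
M_0\le M_\kappa\le1.
\end{equation}
For any real $\alpha$, put $Y=\operatorname{Re}(e^{i\alpha}j_\kappa)$. The function $Y^2+Y'^2/(\kappa^2+V)$ has derivative $-V'Y'^2/(\kappa^2+V)^2\ge0$ and tends to $1$ at infinity. Hence $|Y|\le1$ for every $\alpha$, which is the upper bound.

Next, the phase of $j_\kappa$ has derivative $\kappa/M_\kappa^2$, by constancy of the Wronskian. Thus \eqref{ode} gives
\[
M_\kappa''+VM_\kappa=\kappa^2(M_\kappa^{-3}-M_\kappa)\ge0.
\]
It follows that $M_\kappa'M_0-M_\kappa M_0'$ increases to its limit $0$ at infinity. So $M_\kappa/M_0$ decreases to its limit $1$, which proves \eqref{M}.

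Define
\[
\varphi(r,\kappa)=\kappa\int_0^r\frac{dr'}{M_\kappa(r')^2},\qquad
\Delta(\kappa)=\kappa\int_0^\infty(M_0^{-2}-M_\kappa^{-2})\,dr .
\]
Both are continuous in $\kappa$ by dominated convergence. By \eqref{Wint} and \eqref{M},
\begin{equation}\label{phase}
0\le\kappa W-\varphi(\xi,\kappa)\le\Delta(\kappa)\le\kappa\log4 .
\end{equation}
The functions $M_\kappa\sin\varphi$ and $M_\kappa\cos\varphi$ solve \eqref{ode}, and their ratio tends to zero as $r\to0$. Near $r=0$ we have $y\sim\sqrt r$, whereas every independent solution is of order $\sqrt r\log r$. Hence $y$ is proportional to $M_\kappa\sin\varphi$. Since $\varphi(\xi,\kappa)\ge\kappa\xi$, we may take $\kappa_n$ in \eqref{lower} to be the least solution of $\varphi(\xi,\kappa)=n\pi$.

At large $r$, the standard asymptotics of the Legendre function make $y$ asymptotic to a multiple of $\sin(\kappa r+\theta)$, where
\[
\theta(\kappa)=\arg\frac{\Gamma(1+i\kappa)}{\Gamma(\frac12+i\kappa)}=\sum_{m\ge1}(-1)^{m-1}\arctan\frac{2\kappa}m .
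\]
On the other hand, $\varphi(r,\kappa)-\kappa r$ tends to $\kappa\log4-\Delta(\kappa)$. The two phases agree modulo $\pi$, are continuous, and vanish as $\kappa\to0$. They are therefore equal, and
\begin{equation}\label{Delta}
\Delta(\kappa)=\sum_{m\ge1}(-1)^{m-1}\Bigl(\frac{2\kappa}m-\arctan\frac{2\kappa}m\Bigr)
\le\sum_{m\ge1}\frac{(-1)^{m-1}}3\Bigl(\frac{2\kappa}m\Bigr)^3=2\zeta(3)\kappa^3 .
\end{equation}
The inequality holds because $x^3/3-x+\arctan x$ is nonnegative and increasing for $x\ge0$. The difference of the two sides is thus an alternating series with decreasing terms.

Put $x_n=4\pi\kappa_n$, and suppose $W\ge4$. Equations \eqref{phase} and \eqref{Delta} give
\[
n\tau\le x_n\le\frac{n\tau}{1-W^{-1}\log4},\qquad
x_n-n\tau\le\frac{\zeta(3)}{32\pi^4}\,\tau x_n^3 .
\]
The function $-s'(x)=x/(4\sinh^2(x/2))$ is positive and decreasing. Hence
\begin{equation}\label{gap1}
\sum_{n\ge1}\bigl[s(n\tau)-s(x_n)\bigr]
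\le\frac{\zeta(3)}{32\pi^4}\Bigl(1-\frac{\log4}W\Bigr)^{-3}\,
\tau\sum_{n\ge1}\frac{(n\tau)^4}{4\sinh^2(n\tau/2)} .
\end{equation}

To evaluate the last sum, let $\sigma_3(n)=\sum_{d\mid n}d^3$. The Eisenstein series $G(\tau)=1+240\sum_n\sigma_3(n)e^{-n\tau}$ satisfies $G(\tau)=(2\pi/\tau)^4G(W)$. Differentiating this identity, we find
\begin{align*}
\tau\sum_{n\ge1}\frac{(n\tau)^4}{4\sinh^2(n\tau/2)}
&=\tau^5\sum_{n\ge1}n\,\sigma_3(n)e^{-n\tau}\\
&=\frac{4\pi^4}{15}\Bigl[1-60\sum_{n\ge1}\sigma_3(n)(nW-4)e^{-nW}\Bigr]\le\frac{4\pi^4}{15}.
\end{align*}
Together with \eqref{lower} and \eqref{gap1}, this yields
\begin{equation}\label{gap}
S_*-E_C\le\frac{\zeta(3)}{60}\Bigl(1-\frac{\log4}{W}\Bigr)^{-3}\qquad(W\ge4).
\end{equation}
For $W\ge2\pi$, the right side is at most $0.02004/0.473<0.043$. For $W\le2\pi$ we have $\tau\ge2\pi$, so that $S_*\le2\sum_ns(2\pi n)<0.028$, and the lower bound in \eqref{main} is trivial. This proves (ii).

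\subsection{Distillation}

It remains to show that the classical noise in \eqref{exact} spoils only a bounded amount of entanglement. Since $S_*$ is bounded for $\xi\le6$, we assume $\xi>6$ and put $\Lambda=\xi-2$.

We use the coordinate $x=\log w$, in which $A=(-\xi/2,\xi/2)$ and the quadrant is a strip of height $\pi/2$. The forms $m_{\rm e}$ and $m_{\rm o}$ are then the Fourier multipliers $p\tanh(\pi p/2)$ and $p\coth(\pi p/2)$. Equivalently,
\begin{equation}\label{levy}
m(f)=\mu\int f^2\,dx+\frac12\iint k(x-y)\,(f(x)-f(y))^2\,dx\,dy,
\end{equation}
with
\[
\mu_{\rm e}=0,\quad k_{\rm e}(r)=\frac{\cosh r}{\pi\sinh^2r},\qquad
\mu_{\rm o}=\frac2\pi,\quad k_{\rm o}(r)=\frac1{\pi\sinh^2r}.
\]

We select modes by a smooth periodization, of the kind used for localized Fourier bases \cite{Wi}. Fix a smooth nondecreasing function $\vartheta$ with $\vartheta(r)=0$ for $r\le-\frac12$ and $\vartheta(r)+\vartheta(-r)=\pi/2$. Put $\chi(x)=\cos\vartheta(|x|-\Lambda/2)$. Then $\chi$ is supported in $A$, and $\sum_j\chi(x+j\Lambda)^2=1$. For smooth $\Lambda$-periodic functions $F$ and $H$, it follows that
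\begin{equation}\label{sympl}
\int\chi F\,d(\chi H)=\int_0^\Lambda F\,dH .
\end{equation}

The localization identity for nonlocal forms (cf.\ \cite{LY}) reads here
\begin{equation}\label{ims}
\begin{gathered}
m(\chi F)=m^\Lambda(F)+R(F),\qquad R(F)=\iint R(x,y)F(x)F(y)\,dx\,dy,\\
R(x,y)=\tfrac12k(x-y)(\chi(x)-\chi(y))^2 .
\end{gathered}
\end{equation}
The form $m^\Lambda$ is that of \eqref{glue} with $W$ replaced by $\Lambda$, and in the odd case $F$ is required to have zero mean. To verify \eqref{ims}, insert in \eqref{levy} the identity
\begin{align*}
(\chi_xF_x-\chi_yF_y)^2={}&\tfrac12(\chi_x^2+\chi_y^2)(F_x-F_y)^2+(\chi_x-\chi_y)^2F_xF_y\\
&+\tfrac12(\chi_x^2-\chi_y^2)(F_x^2-F_y^2),
\end{align*}
where subscripts denote arguments. At fixed $x-y$, the last term integrates to zero by periodicity.

Let $F$ and $H$ now range over the real $\Lambda$-periodic trigonometric polynomials of zero mean and degree at most $N$. By \eqref{sympl}, the operators $J_A(\chi F)$ describe $N$ oscillators, all of which commute with $J_A(\chi)$. The same holds for Bob. Let $\bar F$ be the average of $F$ over $|x-\Lambda/2|<1$.

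Alice measures $J_A(\chi)$, Bob measures $J_B(\chi)$, and they exchange the results. They then displace their oscillators, so that these are described by
\begin{align*}
J_A'(F)&=J_A(\chi F)-\tfrac12\bar F\,\bigl(J_A(\chi)+J_B(\chi)\bigr),\\
J_B'(H)&=J_B(\chi H)-\tfrac12\bar H\,\bigl(J_A(\chi)+J_B(\chi)\bigr).
\end{align*}
The resulting state, averaged over the outcomes, is Gaussian. By \eqref{cov} and \eqref{ims}, the variance of $J_A'(F)+J_B'(H)$ is
\begin{equation}\label{after}
\tfrac14\bigl[m^\Lambda_{\rm e}(F+H)+m^\Lambda_{\rm o}(F-H)\bigr]
+\tfrac14\bigl[R_{\rm e}(F+H-\bar F-\bar H)+R_{\rm o}(F-H)\bigr].
\end{equation}
The first bracket is the variance of $\Theta_N$, the first $N$ pairs of the thermofield double with $\Lambda$ in place of $W$.

We claim that there are real linear functionals $\lambda^{\rm e}_j$ and $\lambda^{\rm o}_j$ such that
\begin{equation}\label{nuclear}
R_{\rm e}(F-\bar F)\le\sum_j\lambda_j^{\rm e}(F)^2,\qquad
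R_{\rm o}(F)\le\sum_j\lambda_j^{\rm o}(F)^2,\qquad
\sum_j\bigl(\|\lambda^{\rm e}_j\|+\|\lambda^{\rm o}_j\|\bigr)\le C,
\end{equation}
where the norms are dual to $(m^\Lambda_{\rm e})^{1/2}$ and $(m^\Lambda_{\rm o})^{1/2}$ respectively.

Let $d(x)=\bigl||x|-\Lambda/2\bigr|$. The kernel $R(x,y)$ is smooth, since $r^2k(r)$ is smooth. It vanishes unless the segment from $x$ to $y$ meets the set $d\le\frac12$, and in that case $d(x),d(y)\le|x-y|+\frac12$. The derivatives of $k$ are $O(e^{-|r|})$ for $|r|\ge1$. Hence, uniformly in $\Lambda$,
\[
|\partial^\alpha R(x,y)|\le C_\alpha\,e^{-(d(x)+d(y))/2}.
\]
Take a smooth partition of unity by integer translates of a function supported in $(-1,1)$. Apply it in both variables, and expand each piece of $R$ in a Fourier series on its square. For $l,n\in\mathbb Z$, put
\[
I_{ln}(F)=\int_{l-1}^{l+1}Fe^{-i\pi nx}\,dx,\qquad c_{ln}=e^{-d(l)/2}(1+|n|)^{-4}.
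\]
The derivative bounds, the Cauchy--Schwarz inequality and $\sum c_{ln}\le C$ give, for any $\Lambda$-periodic $F$,
\begin{equation}\label{cs}
|R(F)|\le C\Bigl(\sum_{l,n}c_{ln}|I_{ln}(F)|\Bigr)^2\le C\sum_{l,n}c_{ln}|I_{ln}(F)|^2 .
\end{equation}

In the odd case, $p\coth(\pi p/2)\ge2/\pi$ implies $|I_{ln}(F)|\le C\,m^\Lambda_{\rm o}(F)^{1/2}$. In the even case, $k_{\rm e}$ is bounded below on $|r|\le3$. The $L^2$ distance of $F$ from its average on any interval of length $3$ is therefore at most $C\,m_{\rm e}^\Lambda(F)^{1/2}$. Comparing averages along overlapping intervals, starting from the nearer of the points $\pm\Lambda/2$, we get
\[
|I_{ln}(F-\bar F)|\le C(1+d(l))\,m^\Lambda_{\rm e}(F)^{1/2}.
\]
Since $\sum_{l,n}c_{ln}^{1/2}(1+d(l))\le C$, taking real and imaginary parts in \eqref{cs} proves \eqref{nuclear}.

By adding shared Gaussian noise, Alice and Bob can raise the second bracket of \eqref{after} to exactly
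\[
\sum_j\lambda_j^{\rm e}(F+H)^2+\sum_j\lambda_j^{\rm o}(F-H)^2 .
\]
The state $\rho$ so obtained is a mixture of local displacements of $\Theta_N$. Concavity of the entropy gives
\[
S(\rho_B)\ge\sum_{n\le N}s(4\pi^2n/\Lambda).
\]

To bound $S(\rho)$, apply the Gaussian unitary that takes $\Theta_N$ to the Fock vacuum. Each functional $\lambda_j$, even or odd, becomes a coherent amplitude $\gamma_j\in\mathbb C^{2N}$ of length $\|\lambda_j\|/2$, multiplied by an independent standard normal variable. The one-particle density matrix is $\mathcal N=\sum_j\gamma_j\gamma_j^\dagger$. A mode of mean occupation $\nu$ has entropy at most
\[
\log(1+\nu)+\nu\log(1+1/\nu)\le2\sqrt\nu.
\]
Subadditivity in the eigenbasis of $\mathcal N$, followed by the triangle inequality for the trace norm of the matrix with columns $\gamma_j$, gives
\[
S(\rho)\le2\operatorname{Tr}\sqrt{\mathcal N}\le2\sum_j|\gamma_j|\le C .
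\]

The hashing inequality \cite{DW} states that $E_D(\rho)\ge S(\rho_B)-S(\rho)$ in finite dimensions. It extends to our $\rho$ by projecting each side onto bounded occupation number. The success probability of this projection tends to $1$, and the entropies converge because the mean occupation numbers stay bounded \cite{Win}. Counting both chiralities and letting $N\to\infty$, we obtain
\[
E_D\ge2\sum_{n\ge1}s(4\pi^2n/\Lambda)-C .
\]
By \eqref{Wint} and \eqref{M}, $2\le W-\Lambda\le2+\log4$. Equation \eqref{thermo} then shows that the first term on the right differs from $S_*$ by a bounded amount. This proves (iii).

\section{Final Remarks}

The parameter $\ell$, introduced in \cite{IOS} as a regulator, is now the size of the region in which Alice operates. Once it is replaced by $\ell_*$, the Gibbs entropy counts Bell pairs, including its double logarithmic term. Every entanglement measure that lies between $E_D$ and $E_F$ has the expansion \eqref{asym} up to a bounded error. The logarithmic negativity does not lie in this range: it grows as $\frac12\log(L/\varepsilon)$ \cite{AHRT,PHJ}, which exceeds the cost by the factor $3/2$.

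Concentricity is not essential. For any two diamonds with spacelike separated closures, each chirality sees two intervals with some cross ratio $\eta\in(0,1)$. A M\"obius transformation takes them to $A$ and $-A$, with $\tanh^2(\xi/2)=\eta$. All our estimates were made for one chirality at a time, so (i)--(iii) hold with $S_*$ the sum of the two chiral entropies.

We have not found the exact value of $E_C$, nor a numerical value for the constant in (iii). Moreover, \eqref{main} controls the absolute error and not the relative one. For distant regions, $S_*$ decays like a power of $\xi$, while the lower bound \eqref{lower} is exponentially small in $1/\xi$. The lattice results of \cite{GK} indicate that cheaper decompositions exist in that regime. It would be interesting to know whether $E_C-E_D$ stays bounded as the gap closes in interacting conformal theories, and whether a gluing of the gap is nearly optimal there as well.

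\end{document}
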